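\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\pc}{\operatorname{pc}}
\newcommand{\p}{\partial}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title[Distance profiles in minor-free graphs]{The optimal exponent for distance profiles in graphs excluding a complete minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for fixed $h$, the vertices of a $K_h$-minor-free graph have at most $O(|A|\,r^{h-1}\log^{O(1)}r)$ different vectors of distances to a vertex set $A$, if distances larger than $r$ are ignored. The exponent $h-1$ is optimal and improves the exponent $3h-3$ of Beaudou, Bok, Foucaud, Quiroz and Raymond. This solves their problem on profile complexity up to a polylogarithmic factor.

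With the same accuracy we determine the largest order of a $K_h$-minor-free graph of given diameter and metric dimension. The proof describes every vertex by a short list of distance differences of small total range.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with unit edge lengths, and let $d_G$ be its distance function. We fix a non-empty set $A\subset V(G)$ of \emph{terminals} and an integer $r\ge 2$. The terminals can be thought of as receivers of range $r$. A signal sent from a vertex $v$ reaches the terminal $a$ at time $d_G(v,a)$, unless this time exceeds $r$.

\begin{definition}
The \emph{$r$-profile} of $v$ on $A$ is the function that maps $a\in A$ to $d_G(v,a)$ if $d_G(v,a)\le r$, and to $\infty$ otherwise. The number of different $r$-profiles of vertices of $G$ is the \emph{profile complexity} $\pc_r(G,A)$.
\end{definition}

In a general graph this number can be exponential in $|A|$. If $G$ has no $K_h$ minor, it is at most $|A|$ times a polynomial in $r$ \cite{JR}. We are interested in the degree of this polynomial. The best published bounds for the degree are $h-1$ from below \cite{JR} and $3h-3$ from above \cite{BBFQR}, and Problem 30 of \cite{BBFQR} asks for the true order of growth. Our main result is that the lower bound gives the correct exponent. Logarithms are to base two.

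\begin{theorem}\label{th:main}
For every $h\ge5$ there is a constant $C$ such that
\[
\pc_r(G,A)\le C\,|A|\,r^{h-1}(\log r)^{C}
\]
for every $K_h$-minor-free graph $G$, every non-empty $A\subset V(G)$ and every $r\ge2$.
\end{theorem}

For $h=3,4$ the graph has treewidth at most $h-2$, and the bound is known, without logarithms \cite{BBFQR}.

The \emph{metric dimension} of a connected graph is the least size of a set $A$ such that different vertices have different vectors of distances to $A$. Taking $r$ to be the diameter, we obtain the following consequence.

\begin{corollary}\label{co:metric}
A $K_h$-minor-free graph of metric dimension $k$ and diameter $D\ge2$ has at most $C\,k\,D^{h-1}(\log D)^C$ vertices.
\end{corollary}

Problem 30 of \cite{BBFQR} asks for more than Theorem \ref{th:main} gives, in two respects. It asks for the answer up to a constant factor, and we do not know whether the logarithms can be removed. It also concerns the \emph{neighbourhood complexity}, which is the number of different intersections of $A$ with balls of radius $r$. For this smaller quantity Theorem \ref{th:main} lowers the exponent from $3h-3$ to $h-1$, while the known lower bound is $h-2$.

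We close with an example showing that the exponent in Theorem \ref{th:main} cannot be lowered. Take a path $x_0\dots x_L$ and further vertices $a_1,\dots,a_{h-3}$. For all integers $i\in[0,L]$, $t\in[L,2L]$ and $t_1,\dots,t_{h-3}\in[4L,5L]$ add a vertex, joined to $x_i$ by a new path of length $t$ and to each $a_j$ by a new path of length $t_j$. Deleting the $a_j$ leaves a tree, so the graph has no $K_h$ minor. The distances from the added vertex to $x_0$, $x_L$ and $a_j$ are $t+i$, $t+L-i$ and $t_j$. Hence these $h-1$ terminals see at least $(L+1)^{h-1}$ profiles for $r=5L$, and disjoint copies give linear growth in $|A|$. The lower bound is due to Joret and Rambaud \cite[Theorem 36]{JR}. As noted in \cite{BBFQR}, their construction also shows that the exponent in Corollary \ref{co:metric} is optimal.

\subsection*{Background}

\subsubsection*{Profiles in sparse graphs}
Reidl, S\'anchez Villaamil and Stavropoulos \cite{RSS} characterized classes of bounded expansion by linear neighbourhood complexity. Soko{\l}owski \cite{So} bounded the number of profiles in planar graphs by a polynomial in $|A|$ and $r$. Joret and Rambaud \cite{JR} proved the bounds $O(r^4|A|)$ for planar graphs and $O(r^{h^2-1}|A|)$ for $K_h$-minor-free graphs. Beaudou, Bok, Foucaud, Quiroz and Raymond \cite{BBFQR} reduced the latter exponent to $3h-3$, and obtained the tight bound $O(r^{t+1}|A|)$ for treewidth $t$. Bounds on the order of a minor-free graph in terms of its diameter and metric dimension go back to \cite{BDFHMP}.

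The bounds for $K_h$-minor-free graphs rest on the fact that balls in such a graph have VC-dimension at most $h-1$ \cite{CEV,BT}. This gives $O(r^{h-1})$ profiles behind every separator of bounded size. The separators that are available in general grow with $r$, and their size is also raised to the power $h-1$.

\subsubsection*{Distance differences}
Li and Parter \cite{LP} counted vectors of distance differences to $k$ consecutive vertices on a face of a planar graph. Their bound $O(k^3)$ was improved to the optimal $O(k^2)$ by Fredslund-Hansen, Mozes and Weimann \cite{FMW}. Le and Wulff-Nilsen \cite{LW} bounded the VC-dimension of distance differences in minor-free graphs, and that of balls in minor-free digraphs. Kluk, Pilipczuk, Pilipczuk and Stamoulis \cite{KPPS} counted distance differences on surfaces, with an exponent independent of the genus. Their algorithmic application allows apices and clique-sums, but no vortices. The vortices are the main difficulty in the present paper.

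\section{Proof of the main theorem}

From now on $h\ge5$ is fixed, and all implied constants depend only on $h$.

\subsection{Outline of the proof}

The proof has four steps. In Section \ref{se:count} we prove a counting principle. Suppose that the profile of every vertex is certified by a short list of distance differences, each of which is confined to a known set of values. Then each possible value accounts for about $r^{h-2}$ profiles. So we need certificates whose sets of values have total size about $r$ per terminal.

In Section \ref{se:surface} we apply the graph minor structure theorem and cut the surfaces into $O(|A|)$ discs. The reduction to a single summand follows \cite{BBFQR}. Cutting along shortest paths to the terminals was used for planar graphs in \cite{So,JR}.

In Section \ref{se:gates} we subdivide one disc recursively and study the shortest paths that start in one part. Such a path may enter and leave a vortex many times. We set aside some vertices that can be counted by planarity. For the other vertices we show that every path either contains one of $O(1)$ vertices, called hubs, or can be led through one of $O(1)$ vertices, called gates, with a small additive error. The errors in one generation of the subdivision add up to $O(r\log r)$.

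In Section \ref{se:cert} we observe that the difference of the distances to the gates of two consecutive generations is known up to these errors. This gives the certificates.

\subsection{Counting with distance differences}\label{se:count}

In the first two lemmas the graph is any $K_h$-minor-free graph, with a set $Z$ of vertices called \emph{sinks}. Let $d(u,x)$ be the length of a shortest path from $u$ to $x$ on which no vertex other than $x$ is a sink. This function satisfies the triangle inequality. Put $\bar d=d$ where $d\le 10r$, and $\bar d=\infty$ elsewhere. For a vertex set $X$ we write $\bar d(v,X)=(\bar d(v,x))_{x\in X}$.

Part (a) of the next lemma and the argument with Voronoi cells are known \cite{CEV,BT,JR,LW}. We give the argument because we need it for part (b).

\begin{lemma}\label{le:vc}
Let $X$ be a set of $n\ge1$ vertices.
\begin{enumerate}
\item[(a)] There are $O((nr)^{h-1})$ different vectors $\bar d(v,X)$.
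\item[(b)] Let $b\in X$, $y\notin X$ and $\theta\in\mathbb Z$. There are $O(n^{h-3}r^{h-2})$ vectors $u$ with $u_b<\infty$ for which some vertices $v,v'$ satisfy
\[
\bar d(v,X)=\bar d(v',X)=u,\qquad d(v,y)\le u_b+\theta<d(v',y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_h$ be distinct vertices and $\psi_i=d(\cdot,x_i)-c_i$ with $c_i\in\mathbb R$. We claim that the following is impossible.
\begin{quote}
$(*)$ For every set $I$ of one or two indices there is a vertex at which the functions $\psi_i$, $i\in I$, are finite and strictly smaller than all the others.
\end{quote}
Assume $(*)$. Put each vertex with $\min_i\psi_i<\infty$ into the cell of the least index that attains the minimum. Along a shortest path towards $x_i$, no difference $\psi_j-\psi_i$ decreases. Hence the $i$-th cell, which is non-empty by $(*)$, is connected and contains $x_i$. For the same reason, the shortest paths to $x_i$ and $x_j$ from the vertex given by $I=\{i,j\}$ stay in the cells $i$ and $j$. So any two cells are adjacent, and we have a $K_h$ minor.

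Identify $\bar d(v,X)$ with the set of pairs $(x,t)\in X\times\{0,\dots,10r\}$ such that $d(v,x)\le t$. If $h$ pairs $(x_i,t_i)$ were shattered, the $x_i$ would be distinct, and $(*)$ would hold with $c_i=t_i+\frac12$. Now (a) follows from the Sauer--Shelah lemma.

For (b) fix the value of $u_b$, in $O(r)$ ways. Suppose that the vectors in question shatter $h-2$ pairs $(x_i,t_i)$. The $x_i$ are distinct and different from $b$ and $y$. Put $c_i=t_i+\frac12$, and add $x_{h-1}=y$ with $c_{h-1}=u_b+\theta+\frac12$ and $x_h=b$ with $c_h=u_b$. On the vertices $v,v'$ belonging to our vectors, $\psi_h$ vanishes and $(\psi_1,\dots,\psi_{h-1})$ takes every sign pattern. This implies $(*)$. So the VC-dimension is at most $h-3$, and the Sauer--Shelah lemma gives (b).
\end{proof}

Fix vertex sets $X_0$ and $Y$ with $|X_0|=O(1)$. A \emph{query} is a triple $(y,b,W)$ of two vertices and a finite set $W$ of integers.

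\begin{definition}\label{de:cert}
A \emph{certificate} of a vertex $v$ is a sequence of queries $(y_i,b_i,W_i)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $i$ we have $b_i\in X_0\cup\{y_1,\dots,y_{i-1}\}$, both $d(v,y_i)$ and $d(v,b_i)$ are at most $10r$, and $d(v,y_i)-d(v,b_i)\in W_i$.
\item[(ii)] For every $a\in Y$ with $d(v,a)\le r$, some $x\in X_0\cup\{y_1,y_2,\dots\}$ satisfies $d(v,x)+d(x,a)=d(v,a)$.
\end{enumerate}
The \emph{weight} of a family of certificates is the sum, over all their different non-empty prefixes, of the size of the last set $W_i$ in the prefix.
\end{definition}

\begin{lemma}\label{le:cert}
Let $V$ be a set of vertices whose distances $d(v,\cdot)$ to $Y$, truncated at $r$, are pairwise different. Suppose that they have certificates of length at most $n$, where $n\ge1$, which form a family of weight $\omega$. Then $|V|=O(r^{h-1}+\omega\, n^{h-3}r^{h-2})$.
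\end{lemma}

\begin{proof}
Call the $i$-th query of $v$ \emph{decisive} if some $v'\in V$ has the same values of $\bar d$ as $v$ on $X_0\cup\{y_1,\dots,y_{i-1}\}$, but not at $y_i$. The \emph{record} of $v$ consists of the prefix that ends with the last decisive query, together with the values of $\bar d(v,\cdot)$ on $X_0$ and on the vertices $y_j$ of this prefix. The prefix is empty if no query is decisive.

Suppose that $v$ and $v'$ have the same record. Then they agree on all vertices of the certificate of $v$, since the first disagreement would give a later decisive query. By (ii) and the triangle inequality, $d(v',a)\le d(v,a)$ whenever $a\in Y$ and $d(v,a)\le r$. The same holds with $v$ and $v'$ exchanged, so $v=v'$.

By Lemma \ref{le:vc}(a) there are $O(r^{h-1})$ records with an empty prefix. Now fix a prefix ending with $(y,b,W)$, and fix the value $\theta\in W$ of $d(v,y)-d(v,b)$. The remaining values in the record form one of the vectors counted in Lemma \ref{le:vc}(b), for $\theta$ or for $\theta-1$. Summing over the prefixes and over $\theta$ proves the lemma.
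\end{proof}

The last lemma of this section is a weighted form of the quadratic bound of \cite{FMW}. It relies on the forbidden alternation observed in \cite{LP}.

\begin{lemma}\label{le:disc}
Let a graph with positive integer edge lengths be drawn in a closed disc that is bounded by a cycle of length $L$. Consider all functions $f=\min_{u\in Q}(t_u+\operatorname{dist}(u,\cdot))$, where $Q$ is a clique and the $t_u$ are non-negative integers, whose minimum on the cycle is at most $r$. They have $O((r+L)L^2)$ different restrictions to the cycle.
\end{lemma}

\begin{proof}
Outside each edge of the cycle add a parallel path of unit edges with the same length. Let $s_0,\dots,s_{L-1}$ be the new outer cycle, and let $N_i$ be the number of restrictions to $\{s_0,\dots,s_i\}$. Then $N_0\le r+L+1$. For any two of our functions, the sets $\{f<g\}$ and $\{f\ge g\}$ induce connected subgraphs. Indeed, every vertex of the first set is joined inside it to the clique of $f$, and every vertex of the second to the clique of $g$.

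The difference $N_{i+1}-N_i$ is at most the number of pairs $(f,\theta)$, where $f$ is a restriction to $\{s_0,\dots,s_i\}$ that has two extensions with $f^-(s_{i+1})\le\theta<f^+(s_{i+1})$. Here $\theta\in\{f(s_i)-1,f(s_i)\}$. Such a pair is determined by $f(s_0)$, $f(s_i)$ and $\theta$. Otherwise there is a pair $(g,\theta)$ with the same values and, say, $f(s_j)<g(s_j)$ for some $0<j<i$. Then $\{f^-<g^+\}$ contains $s_j$ and $s_{i+1}$, and its complement contains $s_0$ and $s_i$. This contradicts planarity. Hence $N_{i+1}-N_i=O((r+L)L)$.
\end{proof}

\subsection{Surface structure}\label{se:surface}

We use the structure theorem of Robertson and Seymour \cite{RS} in the form proved by Dvo\v r\'ak and Thomas \cite[Theorem 12]{DT}. The number $h-5$ appears because $K_h$ becomes planar after the deletion of $h-4$ vertices.

\begin{theorem}[\cite{DT}]\label{th:structure}
Every $K_h$-minor-free graph is a clique-sum of graphs of the following kind. After the deletion of $O(1)$ vertices, the \emph{apices}, the summand is a union $G_0\cup G_1\cup\dots\cup G_m$ with $m=O(1)$, where:
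\begin{enumerate}
\item[(i)] $G_0$ is embedded in a surface of Euler genus $O(1)$, and every triangle of $G_0$ bounds a face that is an open disc.
\item[(ii)] The \emph{vortices} $G_1,\dots,G_m$ are pairwise disjoint. The surface contains disjoint closed discs, the $i$-th of which meets $G_0$ exactly in the common vertices $x_1,x_2,\dots$ of $G_0$ and $G_i$. These lie on the boundary of the disc in this order. The graph $G_i$ has a path-decomposition with one bag of size $O(1)$ for each $x_j$, in the same order, and the bag of $x_j$ contains $x_j$.
\item[(iii)] At most $h-5$ apices, the \emph{major} ones, have a neighbour in $G_0$ that belongs to no vortex.
\end{enumerate}
\end{theorem}

We call the discs in (ii) \emph{holes} and the vertices $x_j$ \emph{rim vertices}. The other vertices of $G_0$ are \emph{ground vertices}. If $G_0$ contains $K_4$, then $G_0=K_4$ by (i), the summand has $O(1)$ vertices, and we declare all of them apices. So we may assume that $G_0$ contains no $K_4$.

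We enlarge the bags. For a vortex vertex $u$, let $I(u)$ be the interval of rim vertices whose bags contain $u$. For a rim vertex $x$, let $B_x$ be the union of the bags at the two ends of $I(u)$, over all $u$ with $x\in I(u)$. The set of $x$ with $u'\in B_x$ is the union of $I(u')$ and some intervals that meet $I(u')$. So the sets $B_x$ again form a path-decomposition. Let $w=O(1)$ bound their sizes. For a ground vertex $x$ put $B_x=\{x\}$.

\begin{lemma}\label{le:clique}
Let $Q$ be a non-empty clique of a summand that contains no apex. Then $G_0$ has a clique $Q_0$ of at most three vertices with $Q\subset\bigcup_{x\in Q_0}B_x$.
\end{lemma}

\begin{proof}
Select all ground vertices of $Q$. Then go through the vortex vertices of $Q$ in order of non-decreasing $|I(u)|$, and select $u$ if $I(u)$ is disjoint from the intervals of the vertices selected so far. If $u'$ is rejected because of $u$, then $I(u')$ contains an end of $I(u)$. So $u'\in B_x$ for all $x\in I(u)$. No vortex edge joins two selected vertices. Therefore they form the required clique of $G_0$, unless there is only one, $u$, and it is not in $G_0$. In that case take $Q_0=\{x\}$ with $x\in I(u)$.
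\end{proof}

\subsubsection*{Reduction to one summand}
The vertex sets of the summands are the bags of a tree-decomposition of $G$. Adjacent bags meet in cliques of the summands, which have size $O(1)$ by Lemma \ref{le:clique}. Root the tree, choose for each terminal a node whose bag contains it, and close the chosen set under least common ancestors. This gives a set $N$ of at most $2|A|$ nodes. Every component of the tree minus $N$ has at most two neighbours in $N$, and at most $2|A|$ components have two. The vertices in the bags of one such component are separated from $A$ by $O(1)$ vertices, so they have $O(r^{h-1})$ profiles by Lemma \ref{le:vc}(a).

For $t\in N$, let $G_t$ be induced by the bag of $t$ and the bags of the components adjacent only to $t$. Let $A_t$ consist of the terminals for which $t$ was chosen and the intersections of the bag of $t$ with the remaining adjacent bags. Then $\sum_t|A_t|=O(|A|)$. Every path from $G_t$ to $A$ meets $A_t$ before it leaves $G_t$, so profiles on $A_t$ in $G_t$ determine profiles on $A$ in $G$. Hence it suffices to treat the pair $(G_t,A_t)$, which we rename $(G,A)$.

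Let $\beta\supset A$ be the bag of $t$. A \emph{bridge} is an edge of $G[\beta]$, or a component of $G-\beta$ together with its edges to $\beta$. Its vertices in $\beta$ are its \emph{attachments}, and they form a clique of the summand.

We make three simplifications. First, there are $O(1)$ triangles of $G_0$ whose face contains a hole. Let $A_0$ consist of the apices and of the sets $B_x$ for the vertices $x$ of these triangles. We add $A_0$ to $A$. Second, the vertices of the bridges with all attachments in $A_0$ have $O(r^{h-1})$ profiles. We delete these bridges, keeping their attachments.

Third, let the \emph{depth} of a non-apex vertex be its distance to $A$ after the apices are removed. The profile of a vertex of depth more than $r$ is determined by its profile on the apices, so there are $O(r^{h-1})$ such profiles. A path of length at most $r$ from any other vertex stays at depth at most $2r$ until it first meets $A$. So we may delete the vertices of depth more than $2r$, keeping those in vortices as isolated vertices. In all three steps the new profile of a vertex that remains to be counted determines its old profile.

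Put $k=|A|$. For every profile of a vertex outside $A$, except the profile that is identically $\infty$, choose one such vertex. We call the chosen vertices \emph{sources}. It remains to show that there are $O(k\,r^{h-1}\log^{O(1)}r)$ sources.

\subsubsection*{Faces and ports}
For an edge $xy$ of $G_0$, let $\ell(xy)$ be the length of a shortest $x$--$y$ path in $G$ with interior outside $\beta$, or $\infty$ if there is none. Every ground vertex is within $\ell$-distance $2r$ of a rim vertex or of a terminal in $G_0$. Let $F$ be a spanning forest of shortest paths in $G_0$ towards these vertices.

We add auxiliary edges of length $\infty$, allowing loops and parallel edges. Draw the boundary of each hole as a cycle through its rim vertices, and draw a parallel copy of each edge of this cycle outside the hole. Then add edges until every face other than the holes is an open disc with at most three sides, leaving existing faces of this kind untouched.

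Now enlarge each hole by small neighbourhoods of its rim vertices. An edge that ended at a rim vertex $x$ from outside the hole now ends at a new vertex $p$ on the boundary of the hole. We call $p$ a \emph{port of $x$} and put $B_p=B_x$. Every rim vertex has a port. The arcs between consecutive ports are \emph{rim edges}, of length $\infty$. Let $M$ be the resulting embedded graph on the ground vertices and the ports. Its \emph{faces} will be those other than the holes. They have at most six sides, and a face that is incident with a port has a rim edge.

By Lemma \ref{le:clique} we can \emph{locate} every bridge at a face in such a way that
\begin{equation}\label{eq:locate}
\text{every non-apex attachment lies in $B_x$ for some vertex $x$ of the face.}
\end{equation}
We take a face incident with the vertex, edge or triangle $Q_0$. So an edge of $G_0$ between two ground attachments is a side of the face. Each source is located at the face of some bridge that contains it. The \emph{starts} of a source $v$ are the non-apex attachments of this bridge if $v\notin\beta$. If $v\in\beta$, its only start is $v$.

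We regard $F$ as a spanning forest of $M$, whose \emph{roots} are the ports and the ground terminals. We may assume that there are at least two roots, since otherwise $k=O(1)$ and Lemma \ref{le:vc}(a) applies.

\begin{lemma}\label{le:flat}
Let $D$ be an open disc outside the holes that is a face of a subgraph of $M$ and contains no root. Let $L$ be the length of its boundary walk for the edge lengths $\min(\ell,r+1)$. Then $O((r+L)L^2r^{h-5})$ sources are located at faces in $D$ that have no rim edge.
\end{lemma}

\begin{proof}
The starts of such a source are pairwise adjacent ground vertices of its face. A ground vertex is adjacent in the summand only to its neighbours in $G_0$ and to major apices. So a path from the source to $A$ follows edges of $M$ in $D$, by way of bridges, until it reaches $\p D$ or a major apex. The profile is therefore determined by the truncated distances to the major apices and by the truncated distances to the boundary in the closed disc obtained by cutting along $\p D$. Apply Lemma \ref{le:disc}.
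\end{proof}

\subsubsection*{Pieces}
The edges of $M$ that are neither rim edges nor in $F$ are \emph{diagonals}. Let $M^*$ be the graph whose nodes are the faces and whose edges are the diagonals. It is connected and has maximum degree at most three. By Euler's formula its cycle space has dimension $O(k)$.

Declare $O(k)$ ports \emph{special}, so that every hole has a special port and every terminal in a vortex lies in $B_p$ for a special port $p$. We can \emph{cut} $O(k)$ diagonals so that the rest of $M^*$ is a forest, each component of which is incident with $O(1)$ cut diagonals and special ports. Indeed, first pass to a spanning tree, and then split it greedily. The $O(k)$ components are called \emph{pieces}.

Consider the graph formed by the rim edges, the cut diagonals and the paths of $F$ from their ends to the roots. It contains all roots. A piece corresponds to a face of this graph, and this face is an open disc. Its boundary walk consists of rim edges, $O(1)$ cut diagonals, and walks in $F$ between them. We view the piece as a polygon whose \emph{vertices} are these walks, which may be trivial. Each of them is a path in a tree of $F$, or two paths that meet at a ground root, and has length at most $4r$. A polygon vertex is a \emph{corner} if it is next to a cut diagonal or is a special port. There are $O(1)$ corners. Every other polygon vertex is a single port, and no further polygon vertex lies in its tree.

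A piece is \emph{small} if its polygon has at most ten vertices. It is \emph{simple} if it is not small and its corners lie in different trees of $F$.

\begin{lemma}\label{le:split}
After $O(k)$ further diagonals are cut, every piece is small or simple.
\end{lemma}

\begin{proof}
Contract the edges of $F$. A piece becomes a polygon that is divided by non-crossing diagonals, possibly loops, into faces with at most six sides. Let $c$ and $c'$ be two corners in the same tree. The faces incident with $c$ form a subtree of $M^*$, and so do those incident with $c'$. If these subtrees are disjoint, cut a diagonal on the path between them.

Otherwise let $\Phi$ be their intersection. The corners $c,c'$ divide the boundary of the polygon into two open arcs. By planarity, at most one face of $\Phi$ has a vertex on a given arc. In these at most two faces, cut every diagonal that is not a loop and has an end other than $c$ and $c'$. The part containing $\Phi$ is small, and no other part contains both $c$ and $c'$.

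In both cases each old polygon vertex occurs at most once in each part. So every part that is not small has fewer pairs of corners in a common tree than the original piece had. The process ends after $O(1)$ rounds.
\end{proof}

A small piece has $O(1)$ faces with a rim edge. The sources located there are separated from $A$ by $O(1)$ vertices, and Lemma \ref{le:flat} applies to the others with $L=O(r)$. So a small piece contains $O(r^{h-1})$ sources. We have reduced Theorem \ref{th:main} to the following statement.

\begin{proposition}\label{pr:simple}
A simple piece contains $O(r^{h-1}\log^{O(1)}r)$ sources.
\end{proposition}

\subsection{Hubs and gates}\label{se:gates}

Fix a simple piece $R_0$. Replace each corner by the path of $F$ between its ends, which closes any slit leading to a ground root. The boundary walk becomes a cycle, and this cycle bounds a closed disc $\Delta$.

The \emph{top} of one of the corner paths is its vertex nearest to the root. Deleting the tops leaves $O(1)$ disjoint paths $S_1,S_2,\dots$ of ground vertices on $\p\Delta$. Each is a shortest path of $G_0$ of length at most $2r$. Let $S$ be their union. Let $Z$ consist of the apices and of the sets $B_x$, where $x$ is a top or a root on a corner. Then $|Z|=O(1)$, and we ignore the sources in $Z$.

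A vertex of $\beta\setminus(Z\cup S)$ is \emph{inner} if it lies in $B_x$ for some vertex $x$ of $M$ in $\Delta$. If $u$ is an inner vortex vertex, the ports $p$ with $u\in B_p$ are consecutive around their hole, and none of them lies on a corner. So they are consecutive on $\p\Delta$ as well. It follows that no terminal is inner. By \eqref{eq:locate}, every bridge with an inner attachment is located in $R_0$.

Let $G'$ be the subgraph of $G$ formed by $Z$, $S$, the inner vertices, the bridges located in $R_0$, and one path realizing $\ell(e)$ for every edge $e$ of every $S_l$. From now on $d$ is the distance in $G'$ with sinks $Z$. A path of $G$ from a source in $R_0$ to $A$ stays in $G'$ until it first meets $Z\cup S$. Hence
\begin{equation}\label{eq:distinct}
\text{the sources in $R_0$ have pairwise different $r$-truncated distances $d(v,\cdot)$ to $Z\cup S$.}
\end{equation}
Since $|Z\cup S|=O(r)$, Lemma \ref{le:vc}(a) shows that there are $r^{O(1)}$ of them.

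\subsubsection*{A weighted model}
We define a weighted graph $\Gamma$. Its vertices are the inner vertices, the vertices of $S$ and the ports of inner rim vertices. Each port is joined to its rim vertex by an edge of length zero, and stands for that vertex in $G'$. The other edges are the edges of $G_0$ as drawn in $\Delta$, and all pairs of inner vortex vertices in a common set $B_p$. Such an edge gets the length of a shortest path of $G'$ between its ends with interior outside $\beta$. It is omitted if there is no such path.

The distance in $\Gamma$ is equal to $d$. To see this, consider two attachments outside $Z$ of a bridge located in $R_0$. They lie in a common set $B_p$, or they are adjacent in $G_0$. In the second case the edge lies in $\Delta$, because it has an inner rim vertex as an end or is a side of the face of the bridge. The paths that $G'$ takes from any other bridge realize sides of a single face. So they belong to a single $S_l$, and they create no shortcut because $S_l$ is a shortest path of $G_0$.

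Let $H$ be the subgraph of $\Gamma$ on the ground vertices and the ports, and let $d_H\ge d$ be its distance. It is drawn in $\Delta$, and ports have degree at most one in it. The edges of $F$ in $\Delta$ between vertices of $H$ belong to $H$ and keep their length $\ell$. We break ties by an infinitesimal positive perturbation of the edge lengths, so that shortest paths in $\Gamma$ and in $H$ are unique. Numerical distances remain unperturbed. A \emph{geodesic} is one of these shortest paths in $H$.

For each source $v$ in $R_0$ and each $a\in S$ with $d(v,a)\le r$, fix a start $u$ with $d(v,u)+d(u,a)=d(v,a)$. The shortest path of $\Gamma$ from $u$ to $a$ is a \emph{route} of $v$. Its \emph{exit} is its last port, or $u$ if it has no port. After the exit a route is a geodesic. A \emph{segment} is a maximal non-trivial subpath of a route that lies in $H$ and ends at a port, which we call its \emph{landing}. A segment begins at a ground start or at a port, and in the second case it is a \emph{chord}. By uniqueness, the intersection of two routes is a path or is empty.

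Fix $l$, let $s,s'$ be the ends of $S_l$, and order $\p\Delta\setminus S_l$ from $s$ to $s'$. Let $C$ be a path in $H$ between ports $p<p'$. We write $B(C)=(B_p\cup B_{p'})\setminus Z$. A route that contains $p$ or $p'$ meets $B(C)$. Let $U(C)$ consist of
\begin{itemize}
\item the vertices of $H$ in the components of $\Delta\setminus C$ that meet the open arc $(p,p')$, and
\item the inner vortex vertices outside $B(C)$ that lie in $B_q$ for a port $q$ in this arc.
\end{itemize}
Planarity and the path-decompositions give
\begin{equation}\label{eq:separation}
U(C)\cap S_l=\emptyset,\quad\text{and every path of $\Gamma$ that enters or leaves $U(C)$ does so at $C\cup B(C)$.}
\end{equation}

\begin{lemma}\label{le:meeting}
Let $C_1,\dots,C_t$ be segments of routes to $S_l$ with distinct landings. If every two of them share a ground vertex, then $t\le 2w+2$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_t$ be the landings and $P_1,\dots,P_t$ the routes. Let $C\subset C_1\cup C_t$ be a path from $p_1$ to $p_t$. For $1<i<t$ we have $p_i\in U(C)$, so the part of $P_i$ after $p_i$ meets $C\cup B(C)$. The route $P_i$ has met both $C_1$ and $C_t$ before $p_i$. If it met one of them again, uniqueness would make the port $p_i$ an interior vertex of that segment. So it meets $B(C)$ after $p_i$.

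If $t-2>2w$, two routes $P_i,P_j$ do this at the same vertex. Then they coincide from a ground vertex of $C_i\cap C_j$ up to this vertex. The first port on the common subpath is both $p_i$ and $p_j$, a contradiction.
\end{proof}

A vertex $x$ of $H$ is \emph{linked} to $S_l$ if $d_H(x,s)<\infty$. For such $x$ we use the distance difference
\[
\varphi_l(x)=d_H(x,s)-d_H(x,s')\in[-2r,2r].
\]
A vertex $q$ is a \emph{$\mu$-gate} for $x$ and $S_l$ if
\[
d_H(x,q)+d_H(q,a)\le d_H(x,a)+\mu\qquad\text{for all }a\in S_l.
\]
For instance, $s$ is a $4r$-gate for every linked vertex.

A \emph{tether} of a linked vertex $x$ is a curve $\alpha$ in $\Delta$, possibly trivial, from $x$ to a point of the closure of $\p\Delta\setminus S_l$, called its \emph{foot}. Tethers $\alpha$ of $x$ and $\alpha'$ of $x'$ are \emph{compatible} if $\alpha\setminus\{x\}$ avoids $\alpha'$ and all geodesics from $x'$ to $S_l$, and the same holds with the roles exchanged.

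\begin{lemma}\label{le:gate}
Let $x_1,x_2$ have compatible tethers with feet $f_1\le f_2$. Then $\mu=\varphi_l(x_2)-\varphi_l(x_1)\ge0$. Moreover, one vertex $q$ is a $\mu$-gate for every $x$ that has a tether which is compatible with both and has its foot in $[f_1,f_2]$.
\end{lemma}

\begin{proof}
Write $[y,y']$ for the geodesic between two vertices. Curves in $\Delta$ with interlacing ends meet. By compatibility, $[x_1,s']$ and $[x_2,s]$ therefore share a vertex $q$. Put
\[
e(y,y')=d_H(y,q)+d_H(q,y')-d_H(y,y')\ge0 .
\]
Then $e(x_1,s')=e(x_2,s)=0$ and $e(x_1,s)+e(x_2,s')=\mu$. Moving an argument of $e$ along a geodesic towards $q$ does not increase $e$. So $e(y,y')\le\mu$ for all $y\in[x_1,q]\cup[x_2,q]$ and $y'\in[q,s]\cup[q,s']$.

Let $a\in S_l$. The curve formed by the tether of $x$ and $[x,a]$ meets the curve from $f_1$ through $x_1,q,x_2$ to $f_2$. It also meets $[q,s]\cup[q,s']$. By compatibility, $[x,a]$ contains vertices $y,y'$ as above. The triangle inequality gives $e(x,a)\le e(y,y')\le\mu$.
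\end{proof}

\subsubsection*{Recursive subdivision}
A face is \emph{occupied} if a source is located at it. We subdivide $R_0$ by cutting further diagonals, in the usual way for planar graphs (compare \cite{Th}). If a piece has at least two occupied faces, cut a diagonal that leaves at most three quarters of them on each side. Then make $O(1)$ further cuts, balanced with respect to the cut diagonals and special ports, to keep the number of these in each part below a fixed constant. This is possible because a piece is a tree of maximum degree three. The parts with an occupied face are the \emph{children} of the piece. There are $O(\log r)$ generations.

For a piece $R$ of this subdivision, the rim edges on its boundary form $O(1)$ open arcs between corners. These are the \emph{rim intervals} of $R$. Let $R^\circ$ be the union of the open disc $R$ and its rim intervals. If $R'$ is another piece of the same generation, then $R^\circ$ is disjoint from the closure of $R'$.

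A geodesic is \emph{foreign} to $R$ if it has length at most $3r$ and no end in $R^\circ$. An \emph{anchor} of a source in $R$ is a curve in $R^\circ$ that avoids all foreign geodesics and runs from the interior of the face of the source to an interior point of a rim edge, its \emph{foot}. It can be prolonged inside the face to any ground start of the source. An anchor in $R$ is also an anchor in every ancestor of $R$. A source that has an anchor is \emph{anchored}.

\begin{lemma}\label{le:anchor}
All but $O(r^{h-2})$ sources in $R$ are anchored in $R$.
\end{lemma}

\begin{proof}
Cut along the boundary walk of $R$, obtaining a closed disc with a copy of a part of $H$. Remove from its boundary the rim intervals, the cut diagonals and the vertices not in $H$. There remain $O(1)$ paths of length at most $4r$, which we call sides. A foreign geodesic meets $R^\circ$ in \emph{crossings}, that is, in subpaths with both ends on sides and with interior in $R^\circ$.

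Fix a rim interval $J$ and two sides, possibly equal, that are joined by a crossing. Among the ends of all crossings joining these sides, take the two that are consecutive around the disc and enclose $J$. Let $K$ be a shortest path between them in the cut graph. Its length is at most $11r$. No crossing joining these sides meets a component of the complement of $K$ that meets $J$. Indeed, its ends lie in no such component, so it would have a subpath with ends on $K$ and interior off $K$. This contradicts uniqueness.

The $O(1)$ paths $K$ divide $R$ into open discs. If the face of a source lies in a disc that has a rim edge on its boundary, the source is anchored. The other discs have total boundary length $O(r)$ in the sense of Lemma \ref{le:flat}. So they contain $O(r^3\cdot r^{h-5})$ sources.
\end{proof}

Trivial tethers are compatible, so by Lemma \ref{le:gate} each $\varphi_l$ is monotone on the ports linked to $S_l$. Let $\theta\in\{1,\dots,4r\}$. If a rim interval of $R_0$ contains linked ports with $\varphi_l+2r<\theta$ and linked ports with $\varphi_l+2r\ge\theta$, choose a rim edge that separates the two kinds and give it the label $\theta$. We do this for all $l$ and $\theta$.

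For a power of two $\delta$, the \emph{$\delta$-breaks} are the edges with a label divisible by $\delta$. There are $O(r/\delta)$ of them, and none if $\delta>4r$. They divide the rim intervals of $R_0$ into \emph{$\delta$-arcs}, and these partitions are nested. Apply Lemma \ref{le:gate} to the first and last linked ports of a $\delta$-arc. It shows that
\begin{equation}\label{eq:arcgate}
\text{for each $l$, the linked ports of a $\delta$-arc have a common $(\delta-1)$-gate.}
\end{equation}

An \emph{$R$-segment} is a chord that begins in $R^\circ$, or a segment that begins at a ground start and lies on a route of a source anchored in $R$. Let $\tau$ be a large constant, at least the number of rim intervals of $R_0$. Let $\delta(R)$ be the least power of two $\delta$ such that
\begin{itemize}
\item $R^\circ$ contains no $\delta$-break, and
\item the landings of the $R$-segments lie in at most $\tau$ different $\delta$-arcs.
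\end{itemize}
Then $\delta(R)\le8r$, and $\delta(R)$ does not increase from a piece to its children. The \emph{near arcs} of $R$ are the $O(1)$ many $\delta(R)$-arcs that meet $R^\circ$ or contain the landing of an $R$-segment.

\begin{lemma}\label{le:sparse}
If $\tau$ is large enough, then $\sum_R(\delta(R)-1)=O(r\log r)$ in every generation.
\end{lemma}

\begin{proof}
It suffices to show that $O(r/\delta)$ pieces of the generation have $\delta(R)>\delta$, for each power of two $\delta\le4r$. Only $O(r/\delta)$ pieces contain a $\delta$-break. Let $m$ be the number of the other pieces with $\delta(R)>\delta$.

Partition $\p\Delta$ into $n=O(m+r/\delta)$ intervals, called atoms. The rim intervals of the $m$ pieces are atoms, and the rest of $\p\Delta$ is cut at the $\delta$-breaks and at the ends of the rim intervals of $R_0$. For each of the $m$ pieces $R$ choose $\tau$ different $R$-segments that land in different $\delta$-arcs. If such a segment begins at a ground start, prolong it backwards by an anchor. We obtain $\tau m$ curves with ends on $\p\Delta$, and they join different ordered pairs of atoms.

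Suppose that $t$ of these curves have their ends in $2t$ different atoms and interlace pairwise. Each piece contributes $O(1)$ of them, and each landing lies in $R^\circ$ for at most one $R$. So we can select $\Omega(t)$ curves that come from different pieces and from routes to the same $S_l$, and such that none lands in the set $R^\circ$ of another selected piece. Each selected segment is foreign to the other selected pieces. Hence two selected curves, which must meet, can meet only in a common vertex of their segments. This is a ground vertex, because the ends of the curves are distinct. Lemma \ref{le:meeting} gives $t=O(1)$, with a constant independent of $\tau$.

Capoyleas and Pach \cite{CP} proved that a graph on $n$ points in convex position without $t+1$ pairwise crossing edges has at most $2tn$ edges. Applied to the atoms, this gives $\tau m\le C'(m+r/\delta)$ with $C'$ independent of $\tau$. Take $\tau\ge2C'$.
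\end{proof}

The routes that exit in a near arc have a gate by \eqref{eq:arcgate}. The next lemma deals with those that exit at any other port.

\begin{lemma}\label{le:hubs}
For every piece $R$ there is a set of $O(1)$ vortex vertices, the \emph{hubs} of $R$, with the following property. If a route of a source anchored in $R$ exits at a port outside the near arcs, then it contains a hub.
\end{lemma}

\begin{proof}
We first take as hubs the sets $B_p\setminus Z$, where $p$ is an end of a rim interval of $R$ or the first or last port of a near arc. Let $P$ be a route as in the statement that avoids these hubs, and let $u$ be its first vertex.

We assign to $P$ a rim interval $J$ of $R$. If $u$ is a ground vertex, let $J$ contain the foot of an anchor of the source. The first port of $P$ is then the landing of an $R$-segment. If $u$ is a vortex vertex, then by \eqref{eq:locate} and the choice of the hubs, all ports $p$ with $u\in B_p$ lie in a single rim interval $J$. The first port of $P$ lies in $J$ as well. In both cases the first port of $P$ is in a near arc.

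So $P$ has consecutive ports $p,p'$ such that $p$ is in a near arc and $p'$ is not. It cannot pass from $p$ to $p'$ inside a vortex, since it avoids the hubs. Thus it has a chord $C$ from $p$ to $p'$. By the definition of near arcs, neither $p'$ nor $p$ lies in $R^\circ$. So $C$ is foreign to $R$. Let $S_l$ contain the end of $P$. In the corresponding order, the closed interval between $p$ and $p'$ contains the first or last port $g$ of a near arc. It either contains $J$, in which case we say that $C$ \emph{spans} $J$, or is disjoint from $J$.

Fix one such chord for each route. Sort the routes into $O(1)$ classes according to $l$, $J$, $g$ and whether the chord spans $J$. Let $C'$ be the chord of any route in the class of $P$. Anchors avoid $C'$. Therefore $u\in U(C')\cup C'$ if the chords of the class span $J$, and $u\notin U(C')$ otherwise. We add $O(1)$ hubs for each class.

\emph{The chords do not span $J$.} Let $C_0$ be a chord of the class whose smaller end is least. Suppose that a route $P$ of the class avoids $B(C_0)$. The smaller end $q$ of its chord lies between the smaller end of $C_0$ and $g$, so $q\in U(C_0)$. The route begins and ends outside $U(C_0)$. By \eqref{eq:separation} it meets $C_0$ before and after $q$. By uniqueness the port $q$ is an interior vertex of $C_0$, which is impossible. So $B(C_0)$ meets all routes of the class.

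\emph{The chords span $J$.} Choose a maximal sequence $P_1,\dots,P_t$ of routes of the class, with chords $C_1,\dots,C_t$, such that $P_j$ avoids $B(C_i)$ whenever $i<j$. The union of the sets $B(C_i)$ meets all routes of the class, so it suffices to bound $t$.

By \eqref{eq:separation}, every $P_i$ meets $C_j\cup B(C_j)$ for every $j$. Let $i<j$. Then the path $P_i\cap P_j$ meets $C_i$ and avoids its ends, so it lies in the interior of $C_i$. In particular no two of the routes share a vortex vertex. Hence, for fixed $j$, at most $2w$ of the routes $P_i$ with $i<j$ meet $B(C_j)$. Each of the others meets $C_j$, necessarily in a ground vertex of $C_i$.

We can therefore colour the chords greedily with $2w+1$ colours so that any two chords of the same colour share a ground vertex. Their landings are distinct. By Lemma \ref{le:meeting}, $t\le(2w+1)(2w+2)$.
\end{proof}

It remains to treat the routes without ports. For a rim interval $J$ of $R$, consider the sources that have an anchor in $R$ with foot in $J$. Let $X(R,J,l)$ be the set of their ground starts $x$ in $H$ with $d_H(x,S_l)\le r$.

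\begin{lemma}\label{le:direct}
The vertices of each non-empty set $X(R,J,l)$ have a common $\mu(R,J,l)$-gate for $S_l$, where the $\mu(R,J,l)$ are integers in $[0,4r]$ whose sum over any one generation is $O(r)$.
\end{lemma}

\begin{proof}
Fix $l$. Divide the non-empty sets of the generation into $O(1)$ lists, each with at most one set from each piece. Order a list $X_1,\dots,X_m$ by the position of $J$, and choose $x_i\in X_i$. Put $x_0=s$ and $x_{m+1}=s'$, with trivial tethers, and use anchors as tethers for all other vertices.

The geodesics to $S_l$ from $s$, from $s'$ and from the vertices of $X_j$ have length at most $3r$. They are foreign to the piece of $X_i$ for $i\ne j$. So tethers belonging to different indices are compatible. By Lemma \ref{le:gate}, the set $X_i$ has a common gate with error $\varphi_l(x_{i+1})-\varphi_l(x_{i-1})\ge0$. The sum of these errors telescopes and is at most $8r$.
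\end{proof}

Suppose that $R$ has at least two occupied faces. Its \emph{gates} are the $O(1)$ vertices given by \eqref{eq:arcgate} for its near arcs and by Lemma \ref{le:direct} for its rim intervals. Its \emph{error} $\mu(R)$ is the maximum of $\delta(R)-1$ and the numbers $\mu(R,J,l)$.

If $R$ has one occupied face, we instead give it no gates and put $\mu(R)=0$. Its hubs are then the starts outside $Z$ of its sources, of which there are $O(1)$ by \eqref{eq:locate}. By Lemmas \ref{le:sparse} and \ref{le:direct}, we have $\mu(R)\le8r$ and
\begin{equation}\label{eq:budget}
\sum_R\mu(R)=O(r\log^2r),
\end{equation}
where the sum is over the pieces of all generations.

\subsection{Certificates}\label{se:cert}

We first show that gates confine distance differences to short intervals that do not depend on the source.

\begin{lemma}\label{le:window}
Let $x$ be the exit of a route from $v$ to $a\in S_l$. Let $q$ be a $\mu$-gate and $q'$ a $\mu'$-gate for $x$ and $S_l$, and let $z$ be a vertex of the route that does not come after $x$. Then $d(v,q)\le r+\mu$, and
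\begin{align}
\big|\,d(v,q')-d(v,q)-\big(d_H(q,s)-d_H(q',s)\big)\big|&\le\mu+\mu',\label{eq:w1}\\
d(z,q)-\mu\le d(v,q)-d(v,z)&\le d(z,q).\label{eq:w2}
\end{align}
If $\mu=0$, then $d(v,q)+d(q,a)=d(v,a)$.
\end{lemma}

\begin{proof}
We have $d(v,a)=d(v,x)+d_H(x,a)$ and $d(v,q)\ge d(v,a)-d_H(q,a)$. Hence
\[
d(v,x)+d_H(x,q)-\mu\le d(v,q)\le d(v,x)+d_H(x,q).
\]
The upper bound gives $d(v,q)+d_H(q,a)\le d(v,a)+\mu$, which proves the first and the last claim. Since $d(v,x)=d(v,z)+d(z,x)$, the lower bound and the triangle inequality give \eqref{eq:w2}. Finally, $0\le d_H(x,q)+d_H(q,s)-d_H(x,s)\le\mu$. So $d(v,q)+d_H(q,s)$ differs from $d(v,x)+d_H(x,s)$ by at most $\mu$. The same holds for $q'$ and $\mu'$, and \eqref{eq:w1} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:simple}]
Stop the subdivision at every piece with $\mu(R)=0$. The errors are integers and each piece has $O(1)$ children, so by \eqref{eq:budget} only $O(r\log^2r)$ pieces remain. Every source $v$ lies in a chain $R_0\supset R_1\supset\dots\supset R_n$ with $\mu(R_n)=0$ and $n=O(\log r)$. By Lemma \ref{le:anchor}, all but $O(r^{h-1}\log^2r)$ sources are anchored in their last piece $R_n$. We count the anchored ones with Lemma \ref{le:cert}, applied to $G'$. We take $Y=Z\cup S$, and let $X_0$ consist of $Z$ and the end $s$ of each $S_l$.

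Fix such a source $v$ and one of its anchors in $R_n$. Consider a route of $v$ to $S_l$ with exit $x$. Its \emph{address} in $R_i$ is the $\delta(R_i)$-arc that contains $x$ if $x$ is a port. Otherwise it is the rim interval of $R_i$ that contains the foot of the anchor. The route is \emph{served} in $R_i$ if $R_i$ has a gate for this address and for $S_l$. That gate is a $\mu(R_i)$-gate for $x$. If the route is not served, it contains a hub of $R_i$ that does not come after $x$, by Lemma \ref{le:hubs} or because $R_i$ has one occupied face.

The \emph{witness} of the route is its gate in $R_n$ if it is served there, and otherwise a hub of $R_n$ that it contains. Since $\mu(R_n)=0$, the witness $y$ of the route to $a$ satisfies
\begin{equation}\label{eq:witness}
d(v,y)+d(y,a)=d(v,a).
\end{equation}
The routes of $v$ have $O(1)$ different witnesses. For each witness $y$ choose one route that has it. Let $j\ge-1$ be maximal such that this route is served in all of $R_0,\dots,R_j$, and let $q_0,\dots,q_j$ be its gates there. Put $q_{-1}=s$ and $\mu(R_{-1})=4r$. We form the following queries, each with a level.
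\begin{itemize}
\item For $0\le i\le j$, the query $(q_i,q_{i-1},W)$ at level $i$, where $W$ is the interval given by \eqref{eq:w1}.
\item If $j<n$, the query $(z,q_j,W)$ at level $j+1$, where $z$ is a hub of $R_{j+1}$ on the route as above and $W$ is the interval given by \eqref{eq:w2}.
\item If $j<n$, the query $(y,z,\{\pm d(z,y)\})$ at level $n$. It is valid because either $y$ lies on the route, or $y$ is a $0$-gate and \eqref{eq:w2} applies.
\end{itemize}
If $j=n$, then $y=q_n$, so $y$ is queried in every case. Number the chosen routes, and list all their queries by level and then by route. By Lemma \ref{le:window} and \eqref{eq:witness}, the result is a certificate of $v$ of length $O(\log r)$. A query at level $i$ has
\[
|W|=O\big(1+\mu(R_i)+\mu(R_{i-1})\big).
\]

We now bound the weight. Fix a piece $R=R_i$. The address of a route in one piece determines its addresses in all ancestors, because the arcs and the rim intervals are nested. So the queries of one route up to level $i$ are determined by $l$, by $\min(i,j)$, by the address at that level, and by $z$ and $y$ if these have occurred. This leaves $O(\log r)$ possibilities. Since there are $O(1)$ chosen routes, the certificates of the sources in $R$ have $O(\log^{O(1)}r)$ different prefixes that end at level $i$.

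Summing over the $O(r\log^2r)$ pieces and using \eqref{eq:budget}, we find that the weight is $O(r\log^{O(1)}r)$. By \eqref{eq:distinct} and Lemma \ref{le:cert}, the number of anchored sources is $O(r^{h-1}\log^{O(1)}r)$.
\end{proof}

Proposition \ref{pr:simple}, together with Lemma \ref{le:split} and the reductions of Section \ref{se:surface}, completes the proof of Theorem \ref{th:main}.

\end{document}
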